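\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\cP{\mathcal{P}}
\newcommand\minus{\smallsetminus}
\newcommand\ol[1]{\overline{#1}}

\begin{document}

\title[Totally nonnegative fibers]{A short proof of the cell stratification of totally nonnegative fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis, Hersh and Miller showed that the nonnegative solutions of $x_{i_1}(t_1)\cdots x_{i_d}(t_d)=p$, where the $x_i$ are exponentiated Chevalley generators, are stratified into cells by their supports. They also showed that the face poset is that of the interior dual block complex of a subword complex, and that this complex is contractible. We give a short proof. The cells come from trivializing the product map over a whole Lusztig cell, one letter at a time. The closure relations come from Brouwer's fixed point theorem.

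The same trivialization shows that every nonempty fiber is a contractible regular CW complex, as those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected reductive group that is split over $\R$, together with a pinning. Write $W$ for its Weyl group, $s_1,\dots,s_n$ for the simple reflections, $U$ for the real points of the unipotent radical of the chosen Borel subgroup, and $x_1,\dots,x_n\colon\R\to U$ for the exponentiated Chevalley generators. For $GL_{n+1}$, the group $U$ consists of the upper unitriangular matrices and $x_i(a)=I+aE_{i,i+1}$. Every word $Q=(i_1,\dots,i_d)$ in the letters $1,\dots,n$ gives a map
\[
f_Q\colon\R_{\ge0}^d\to U,\qquad f_Q(t_1,\dots,t_d)=x_{i_1}(t_1)\cdots x_{i_d}(t_d).
\]
Lusztig \cite{Lu} used these maps to cut the totally nonnegative part of $U$ into cells $U(w)$, one for each $w\in W$. Their fibers record the different ways of factoring a given totally nonnegative element. Davis, Hersh and Miller \cite{DHM} determined how these fibers break into cells, and the purpose of this paper is to give a short proof of their theorems.

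\subsection{Main results}

We identify a subword $P\subseteq Q$ with its set of positions, and write $\R^P_{>0}$ for the set of points of $\R^d_{\ge 0}$ with support exactly $P$. The restriction of $f_Q$ to this set is given by $f_P$. For $p\in U(w)$, put
\[
F=f_Q^{-1}(p)\subseteq\R^d_{\ge0},\qquad F_P=F\cap\R^P_{>0}.
\]
The Demazure product $\delta$, the subword complex $\Delta(Q,w)$ and its interior dual block complex $\nabla(Q,w)$ are recalled in Section~\ref{s:background}. The following are Theorems A and B of \cite{DHM}.

\begin{ThmA}
Let $Q$ be any word, let $w\in W$, and let $p\in U(w)$. The nonempty sets $F_P$ form a cell stratification of $F$. More precisely:
\begin{enumerate}
\item $F_P$ is nonempty if and only if $\delta(P)=w$, and it is then a cell of dimension $|P|-\ell(w)$;
\item if $S\subseteq Q$ and $\delta(S)=w$, then the closure of $F_S$ is $\bigcup_{P\subseteq S}F_P$.
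\end{enumerate}
\end{ThmA}

\begin{ThmB}
This stratification and $\nabla(Q,w)$ have isomorphic face posets. If $\Delta(Q,w)$ is nonempty, then $\nabla(Q,w)$ is contractible.
\end{ThmB}

The proof of Theorem A has two steps. First we let $p$ vary, and show that $f_P\colon\R^P_{>0}\to U(\delta(P))$ is a trivial bundle whose fiber is an open cube. This reduces to the substitution
\[
(a,b)\longmapsto\Bigl(a+b,\ \frac{a}{a+b}\Bigr)
\]
in the relation $x_i(a)x_i(b)=x_i(a+b)$. Second, to approximate a point of $F_P$ from within $F_S$, we take a section of this bundle through the point and push it slightly into $\R^S_{>0}$. By Brouwer's theorem, the displaced section still meets $F$. The only result on total positivity that is needed is Lusztig's parametrization of $U(w)$ by a reduced word.

\subsection{An example}

In $GL_3$, take $Q=(1,2,1,2)$ and $p=x_1(\alpha)x_2(\beta)x_1(\gamma)$ with $\alpha,\beta,\gamma>0$. The first letter of $Q$ may take any fraction $r$ of the parameter $\alpha$. What is left, $x_1((1-r)\alpha)x_2(\beta)x_1(\gamma)$, factors uniquely along $(2,1,2)$. So $F_Q$ is the open arc
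\[
\Bigl(r\alpha,\ \frac{\beta\gamma}{(1-r)\alpha+\gamma},\ (1-r)\alpha+\gamma,\ \frac{(1-r)\alpha\beta}{(1-r)\alpha+\gamma}\Bigr),\qquad 0<r<1.
\]
Its endpoints are the strata of the reduced subwords $(-,2,1,2)$ and $(1,2,1,-)$. The feature that we generalize is that $(\alpha,\beta,\gamma,r)$ are coordinates on all of $\R^4_{>0}$, in which $f_Q$ is the projection that forgets $r$.

\subsection{Two conjectures on the fibers}

Conjectures C and D of \cite{DHM} predict that nonempty fibers are contractible and that their stratifications are regular CW decompositions. Both follow from our trivialization once it is known to be smooth.

\begin{ThmC}
The stratification in Theorem A makes $F$ a regular CW complex, and there is a homeomorphism $F\cong\nabla(Q,w)$ taking closed cells to blocks. In particular, $F$ is empty or contractible. If $\delta(Q)=w$, then $F$ is a closed ball.
\end{ThmC}

\subsection{Related prior work}

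Fomin and Shapiro \cite{FS} conjectured that Lusztig's cells make the link of the identity in the totally nonnegative part of $U$ a regular CW complex. Hersh \cite{He} proved this. Her proof already uses the relation $x_i(a)x_i(b)=x_i(a+b)$, after braid moves, to produce curves lying in fibers. Armstrong and Hersh \cite{AH} connected the induced map of posets with the subword complexes of Knutson and Miller \cite{KM}. It is shown in \cite[Section~5]{DHM} that contractibility of the fibers implies the Fomin--Shapiro Conjecture, and Theorem C supplies that hypothesis.

The closest earlier work is \cite{DHM} itself. There the point $p$ is held fixed, and the parameters are examined from left to right. Each is shown either to be forced or to range over an interval $[0,t_j^{\max}]$. The forced values and the endpoints are then proved to be continuous, and the closure relations are obtained by constructing paths between strata. Our ratios $a/(a+b)$ are the same functions as their coordinates $t_j/t_j^{\max}$. The saving comes from including the base $U(w)$ in the induction, so that every step is a homeomorphism by construction, and from replacing the paths by a fixed point argument. The combinatorial part of \cite{DHM} was already brief, and Section~\ref{s:comb} follows its reasoning.

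Bao and He \cite{BH} proved, using Kac--Moody flag varieties, that the totally nonnegative part of a closed braid variety is a regular CW ball, and noted that it gives a geometric realization of a subword complex. This is a close relative of the case $\delta(Q)=w$ of Theorem C. We do not use it, and we do not compare the two spaces. Our induction for Theorem C follows the pattern of Galashin, Karp and Lam \cite{GKL}: show that a closed cell is a manifold, and recognize its boundary from the face poset. For the last step we use the generalized Schoenflies theorem where they use the Poincar\'e conjecture.

\subsection{Layout of the paper}

Section~\ref{s:background} collects definitions and standard facts. Section~\ref{s:comb} treats the poset that indexes the strata. Section~\ref{s:cells} proves Theorems A and B; for Theorem A alone, the reader needs only the basic definitions and Sections~\ref{s:tp} and~\ref{s:cells}. Section~\ref{s:regular} proves Theorem C and is not used elsewhere. No proof below relies on a result of \cite{DHM}.

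\section{Background}\label{s:background}

\subsection{Stratifications and face posets}\label{s:strat}

A \emph{$k$-cell} is a space homeomorphic to $\R^k$. A \emph{cell stratification} is a partition of a space into cells such that any cell meeting the closure of another is contained in that closure. Its \emph{face poset} is the set of cells, with $\sigma\le\tau$ when $\sigma\subseteq\ol\tau$. The \emph{order complex} of a finite poset is the simplicial complex of its chains.

A finite cell stratification of a Hausdorff space is a \emph{regular CW complex} if, for each cell $\sigma$, the pair $(\ol\sigma,\sigma)$ is homeomorphic to a closed ball and its interior. Such a complex is homeomorphic to the order complex of its face poset, by a map taking each $\ol\sigma$ to the order complex of $\{\tau\mid\tau\le\sigma\}$; see \cite{Bj} or \cite[Section~4.7]{BLSWZ}.

\subsection{The Demazure product and subword complexes}

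Let $\ell$ be the length function of $W$. For $v\in W$ we have $\ell(s_iv)=\ell(v)\pm1$, and we write $s_i*v$ for the longer of $v$ and $s_iv$. The \emph{Demazure product} of a word is defined by
\[
\delta(\varnothing)=e,\qquad \delta(i_1,\dots,i_d)=s_{i_1}*\delta(i_2,\dots,i_d).
\]
The letters of a word $P$ at which this recursion increases the length form a reduced word for $\delta(P)$. In particular $\ell(\delta(P))\le|P|$.

The faces of the \emph{subword complex} $\Delta(Q,w)$ are the sets $Q\minus P$, where $P\subseteq Q$ contains a reduced word for $w$. We call $\Delta(Q,w)$ nonempty if it has a face, even if this is only the empty face.

\begin{thm}[{\cite[Theorem~3.7 and Corollary~3.8]{KM}}]\label{t:KM}
A nonempty subword complex $\Delta(Q,w)$ is a sphere if $\delta(Q)=w$ and a ball otherwise, of dimension $|Q|-\ell(w)-1$. Its boundary consists of the faces $Q\minus P$ with $\delta(P)\ne w$.
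\end{thm}

Here $\{\varnothing\}$ is the sphere of dimension $-1$. The empty face counts as a boundary face of a ball and as an interior face of a sphere.

\subsection{Lusztig's cells}\label{s:tp}

\begin{thm}[{\cite[Proposition~2.7]{Lu}}]\label{t:Lu}
If $R$ is a reduced word for $w$, then $f_R$ is injective on $\R^{\ell(w)}_{>0}$, and the set $U(w)=f_R(\R^{\ell(w)}_{>0})$ depends only on $w$. The sets $U(w)$ are pairwise disjoint.
\end{thm}

We give $U(w)$ the subspace topology from $U$. The following consequences are well known, and we include their proofs for completeness.

\begin{lemma}\label{l:basic}
Let $Q$ be any word and let $R$ be a reduced word for $w$.
\begin{enumerate}
\item[(a)] $f_Q(\R^P_{>0})\subseteq U(\delta(P))$ for every $P\subseteq Q$.
\item[(b)] $f_Q$ is proper. In particular, its fibers are compact.
\item[(c)] $f_R\colon\R^{\ell(w)}_{>0}\to U(w)$ is a homeomorphism.
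\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show $x_i(a)U(v)\subseteq U(s_i*v)$ for $a>0$. If $\ell(s_iv)>\ell(v)$, prepend $i$ to a reduced word for $v$. Otherwise, choose a reduced word for $v$ that starts with $i$, and use $x_i(a)x_i(b)=x_i(a+b)$.

(b) The quotient of $U$ by the subgroup generated by its nonsimple root subgroups is the direct product of the simple root subgroups. So there is a continuous homomorphism $\chi\colon U\to\R$ with $\chi(x_i(a))=a$ for all $i$. (For $GL_{n+1}$ it is the sum of the superdiagonal entries.) The function $\chi(f_Q(t))=t_1+\dots+t_d$ is proper on $\R^d_{\ge0}$, and hence so is $f_Q$.

(c) By (b), $f_R$ is a closed map on $\R^{\ell(w)}_{\ge0}$. By (a), it sends any point with a zero coordinate into some $U(v)$ with $\ell(v)<\ell(w)$. Thus $\R^{\ell(w)}_{>0}$ is the full preimage of $U(w)$, and the continuous bijection $\R^{\ell(w)}_{>0}\to U(w)$ is closed.
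\end{proof}

\subsection{Dual blocks}\label{s:blocks}

Let $\Delta$ be a simplicial ball or sphere. The \emph{dual block} $D(\phi)$ of a nonempty face $\phi$ is the order complex of the poset of faces containing $\phi$. It is a subcomplex of the barycentric subdivision of $\Delta$; see \cite[\S64]{Mu}. As in \cite{DHM}, the \emph{interior dual block complex} of a ball is the union of the blocks of its interior faces. That of a sphere consists of the blocks of all its nonempty faces and one more cell filling in the sphere. We take this cell to be the cone $D(\varnothing)$, the order complex of the poset of all faces.

A face containing an interior face is interior. So in both cases the interior dual block complex is the order complex of the poset of interior faces. Its \emph{face poset} is the set of its blocks, ordered by inclusion. For $\Delta=\Delta(Q,w)$ we denote this complex by $\nabla(Q,w)$; it is empty if $\Delta(Q,w)$ has no faces.

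\section{Combinatorics of the fibers}\label{s:comb}

Let $\cP(Q,w)$ be the set of subwords $P\subseteq Q$ with $\delta(P)=w$, ordered by inclusion.

\begin{prop}\label{p:poset}
The map $P\mapsto D(Q\minus P)$ is an isomorphism from $\cP(Q,w)$ to the face poset of $\nabla(Q,w)$. Moreover, $\nabla(Q,w)$ is the order complex of $\cP(Q,w)$, and $D(Q\minus P)$ is the order complex of $\cP(P,w)$.
\end{prop}

\begin{proof}
If $\delta(P)=w$, then $P$ contains a reduced word for $w$, so $Q\minus P$ is a face. By Theorem~\ref{t:KM}, complementation is therefore an order-reversing bijection from $\cP(Q,w)$ to the interior faces of $\Delta(Q,w)$. The claims now follow from Section~\ref{s:blocks}, since $D(\phi)\subseteq D(\psi)$ if and only if $\phi\supseteq\psi$.
\end{proof}

\begin{prop}\label{p:contractible}
If $\Delta=\Delta(Q,w)$ is nonempty, then $\nabla(Q,w)$ is contractible.
\end{prop}

\begin{proof}
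If $\Delta$ is a sphere, then $\nabla(Q,w)$ is a cone. Otherwise $\Delta$ is a ball. In its barycentric subdivision, the barycenters of the boundary faces span $\partial\Delta$, and the other vertices span $\nabla(Q,w)$. Shrink the barycentric coordinates at the boundary vertices linearly to zero, rescaling so that the sum of all coordinates stays $1$. This is a deformation retraction of the open ball $\Delta\minus\partial\Delta$ onto $\nabla(Q,w)$.
\end{proof}

\section{Cell stratification of the fibers}\label{s:cells}

We first describe multiplication by a single generator. Iterating gives the trivialization in Proposition~\ref{p:trivial}, which yields the cells. Lemma~\ref{l:closure} then gives their closures.

\begin{lemma}\label{l:letter}
Let $v\in W$, and put $\mu(a,u)=x_i(a)u$ for $(a,u)\in\R_{>0}\times U(v)$.
\begin{enumerate}
\item[(a)] If $\ell(s_iv)>\ell(v)$, then $\mu$ is a homeomorphism onto $U(s_iv)$.
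\item[(b)] If $\ell(s_iv)<\ell(v)$, then $\mu$ is the first component of a homeomorphism $\R_{>0}\times U(v)\to U(v)\times(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $R$ is a reduced word for $v$, then $(i,R)$ is a reduced word for $s_iv$, and $\mu\circ(\mathrm{id}\times f_R)=f_{(i,R)}$. Apply Lemma~\ref{l:basic}(c) to both words.

(b) By (a) applied to $s_iv$, the formula $u=x_i(b)u'$ identifies $U(v)$ with $\R_{>0}\times U(s_iv)$. In these coordinates $\mu(a,(b,u'))=(a+b,u')$. The required homeomorphism is
\[
\bigl(a,(b,u')\bigr)\longmapsto\Bigl((a+b,u'),\ \frac a{a+b}\Bigr),
\]
with inverse $((c,u'),r)\mapsto(rc,((1-r)c,u'))$.
\end{proof}

\begin{prop}\label{p:trivial}
For every word $P$ with $\delta(P)=w$, there is a homeomorphism
\[
\Phi_P\colon\R^P_{>0}\longrightarrow U(w)\times(0,1)^{|P|-\ell(w)}
\]
whose first component is $f_P$.
\end{prop}

\begin{proof}
For the empty word, both sides are points. Otherwise write $P=(i,P')$ and $v=\delta(P')$, so that $w=s_i*v$. By induction on $|P|$ we have a homeomorphism
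\[
\mathrm{id}\times\Phi_{P'}\colon\R^P_{>0}\longrightarrow\R_{>0}\times U(v)\times(0,1)^{|P'|-\ell(v)}.
\]
Now apply Lemma~\ref{l:letter} to the first two factors. In case (a) they become $U(w)$, and $\ell(w)=\ell(v)+1$. In case (b) they become $U(w)\times(0,1)$, and $w=v$. Either way there are $|P|-\ell(w)$ intervals, and the first component of the composite is $(a,t')\mapsto x_i(a)f_{P'}(t')=f_P(a,t')$.
\end{proof}

For the rest of the paper, fix $Q$, $w$ and $p\in U(w)$.

\begin{lemma}\label{l:closure}
If $P\subseteq S\subseteq Q$ and $\delta(P)=\delta(S)=w$, then $F_P\subseteq\ol{F_S}$.
\end{lemma}

\begin{proof}
Let $t\in F_P$, and write $\Phi_P(t)=(p,r)$. The continuous map $\sigma\colon U(w)\to\R^P_{>0}$ given by $\sigma(q)=\Phi_P^{-1}(q,r)$ satisfies $f_Q(\sigma(q))=q$ and $\sigma(p)=t$. Let $\mathbf 1_S\in\R^d$ be the indicator vector of $S$, and put
\[
g_\varepsilon(q)=f_Q\bigl(\sigma(q)+\varepsilon\mathbf 1_S\bigr)\qquad(\varepsilon\ge0,\ q\in U(w)).
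\]
This is continuous in $(\varepsilon,q)$, and $g_0$ is the identity. For $\varepsilon>0$ the point $\sigma(q)+\varepsilon\mathbf 1_S$ lies in $\R^S_{>0}$, so $g_\varepsilon(q)\in U(w)$ by Lemma~\ref{l:basic}(a).

Using Lemma~\ref{l:basic}(c), identify $U(w)$ with $\R^{\ell(w)}$ so that $p$ is the origin. Let $B_\rho$ be the closed ball of radius $\rho>0$ about the origin. By uniform continuity, there is an $\varepsilon\in(0,\rho)$ with $|q-g_\varepsilon(q)|\le\rho$ for all $q\in B_\rho$. By Brouwer's theorem, the map $q\mapsto q-g_\varepsilon(q)$ of $B_\rho$ to itself has a fixed point $q$. Then $g_\varepsilon(q)=p$, that is,
\[
\sigma(q)+\varepsilon\mathbf 1_S\in F_S .
\]
As $\rho\to0$, these points converge to $\sigma(p)=t$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\delta(P)\ne w$, then $F_P$ is empty, because $U(\delta(P))$ is disjoint from $U(w)$. If $\delta(P)=w$, then $\Phi_P$ maps $F_P$ homeomorphically onto $\{p\}\times(0,1)^{|P|-\ell(w)}$. This proves (1).

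The set $\bigcup_{P\subseteq S}F_P$ is closed, being the part of $F$ where the coordinates outside $S$ vanish. It contains $F_S$, and it is contained in $\ol{F_S}$ by (1) and Lemma~\ref{l:closure}. This proves (2). Thus the closure of each cell is a union of cells, so the cells form a stratification.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A, the face poset of $F$ is $\cP(Q,w)$. Apply Propositions~\ref{p:poset} and~\ref{p:contractible}.
\end{proof}

\begin{remark}
The half-open parametrization of \cite[Section~4]{DHM} comes out of the same proof. The formulas in Lemma~\ref{l:letter}(b) also define a homeomorphism $\R_{\ge0}\times U(v)\to U(v)\times[0,1)$. Let $\delta(S)=w$, and let $R\subseteq S$ be the reduced subword formed by the positions at which case (a) occurs in the construction of $\Phi_S$. The same induction then identifies $\bigcup_{R\subseteq P\subseteq S}F_P$ with $[0,1)^{|S|-\ell(w)}$.
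\end{remark}

\section{The fibers are regular CW complexes}\label{s:regular}

Replacing Brouwer's theorem by the inverse function theorem shows that each closed stratum is a manifold with boundary. Its interior is a cell by Theorem A, and its boundary will be a sphere by Theorem~\ref{t:KM}.

\subsection{Topological and smooth background}

We use two theorems of Brown. The \emph{collar theorem} \cite{Br2} says that the boundary of a topological manifold $M$ has an open neighborhood homeomorphic to $\partial M\times[0,1)$, with $\partial M$ corresponding to $\partial M\times\{0\}$. The \emph{generalized Schoenflies theorem} \cite{Br1} concerns a $(k-1)$-sphere $\Sigma\subset\R^k$ that is bicollared, meaning that it is the middle slice of an open neighborhood $\Sigma\times(0,1)$. It says that the closure of the unique bounded component of $\R^k\minus\Sigma$ is a closed $k$-ball. The following consequence is standard; see for instance \cite[Proposition~31]{Ab}.

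\begin{lemma}\label{l:ball}
Let $M$ be a compact topological $k$-manifold with boundary, $k\ge1$. If $\partial M\cong S^{k-1}$ and $M\minus\partial M\cong\R^k$, then $M$ is a closed ball.
\end{lemma}

\begin{proof}
Choose a collar. Put $M'=M\minus(\partial M\times[0,\frac12))$ and $\Sigma=\partial M\times\{\frac12\}$. Compressing $[0,\frac34]$ onto $[\frac12,\frac34]$ in the collar shows that $M\cong M'$. In $M\minus\partial M\cong\R^k$, the sphere $\Sigma$ is bicollared. The set $M'\minus\Sigma$ is nonempty, is open and closed in $\R^k\minus\Sigma$, and has compact closure $M'$. So it is the bounded component, and $M'$ is a closed ball.
\end{proof}

We also use a theorem of Fomin and Zelevinsky \cite[Theorem~1.2, with $u=e$]{FZ}. Let $B$ and $B_-$ be the standard opposite Borel subgroups of a simply connected complex semisimple group, let $H=B\cap B_-$, and let $(j_1,\dots,j_m)$ be a reduced word for $v$. Then $(h,t)\mapsto h\,x_{j_1}(t_1)\cdots x_{j_m}(t_m)$ is a biregular isomorphism from $H\times(\CC^\times)^m$ onto a Zariski open subset of $B\cap B_-vB_-$.

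\begin{lemma}\label{l:smooth}
Each $U(v)$ is a smooth embedded submanifold of $U$, and each $\Phi_P$ is a diffeomorphism.
\end{lemma}

\begin{proof}
Passing to the simply connected cover of the derived group changes neither $U$ nor the $x_i$. So the theorem just quoted shows that $f_R$ is an immersion on $\R^{\ell(v)}_{>0}$ for every reduced word $R$ for $v$. By Lemma~\ref{l:basic}(c), it is a smooth embedding with image $U(v)$. The map $\Phi_P$ was built from the maps $f_R$, their inverses, and the diffeomorphism $(a,b)\mapsto(a+b,a/(a+b))$.
\end{proof}

\subsection{Closed strata are balls}

\begin{prop}\label{p:manifold}
If $S\subseteq Q$ and $\delta(S)=w$, then $\ol{F_S}$ is a compact topological manifold of dimension $|S|-\ell(w)$ with boundary $\ol{F_S}\minus F_S$.
\end{prop}

\begin{proof}
Compactness follows from Lemma~\ref{l:basic}(b). Let $t\in\ol{F_S}$, say $t\in F_P$ with $P\subseteq S$ and $\delta(P)=w$. Put $m=|P|-\ell(w)$ and write $\Phi_P=(f_P,r)$. Write points of $\R^S$ as $(y,z)\in\R^P\times\R^{S\minus P}$, and define $f_S$ on all of $\R^S$ by the usual product. If all coordinates of $y$ are positive and all those of $z$ are nonnegative, then
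\begin{equation}\label{e:stay}
f_S(y,z)\in U(w).
\end{equation}
Indeed, the support $P'$ of $(y,z)$ contains $P$, so $S\minus P'$ is a face of the sphere $\Delta(S,w)$, and hence $\delta(P')=w$ by Theorem~\ref{t:KM}.

By Lemma~\ref{l:smooth}, there are an open neighborhood $V$ of $p$ in $U$ and a smooth retraction $\pi\colon V\to V\cap U(w)$. For $(y,z)$ near $t$ in $\R^S$, define
\[
\Psi(y,z)=\bigl(\pi(f_S(y,z)),\ r(y),\ z\bigr)\in U(w)\times(0,1)^m\times\R^{S\minus P}.
\]
Since $\Psi(y,0)=(\Phi_P(y),0)$, the derivative of $\Psi$ at $t$ is block triangular, and its diagonal blocks are the derivative of $\Phi_P$ and the identity. So $\Psi$ is a local diffeomorphism at $t$.

By Theorem A(2) and \eqref{e:stay}, a point $(y,z)$ near $t$ lies in $\ol{F_S}$ if and only if $z\ge0$ and $\pi(f_S(y,z))=p$. Thus $\Psi$ identifies a neighborhood of $t$ in $\ol{F_S}$ with an open subset of
\[
\{p\}\times(0,1)^m\times\R_{\ge0}^{S\minus P},
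\]
and sends $t$ to a point with $z=0$. This space is a manifold with boundary of dimension $|S|-\ell(w)$. A point with $z=0$ is on its boundary exactly when $P\ne S$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $S\in\cP(Q,w)$. We show by induction on $k=|S|-\ell(w)$ that $M=\ol{F_S}$ is a closed ball with interior $F_S$. If $k=0$, then $F_S$ is a point.

Let $k\ge1$. By Proposition~\ref{p:manifold} and Theorem A, the space $M$ is a compact $k$-manifold with interior $F_S\cong\R^k$ and boundary $\bigcup_{P\subsetneq S}F_P$. By induction, $\partial M$ is a regular CW complex, with face poset $\cP(S,w)\minus\{S\}$. By Theorem~\ref{t:KM}, complementation is an order-reversing bijection from this poset to the nonempty faces of the $(k-1)$-sphere $\Delta(S,w)$. Its order complex is therefore the barycentric subdivision of that sphere, and so $\partial M\cong S^{k-1}$ by Section~\ref{s:strat}. Lemma~\ref{l:ball} completes the induction.

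Hence $F$ is a regular CW complex with face poset $\cP(Q,w)$. Section~\ref{s:strat} and Proposition~\ref{p:poset} give a homeomorphism $F\to\nabla(Q,w)$ taking each closed cell $\ol{F_P}$ to $D(Q\minus P)$. By Proposition~\ref{p:contractible}, $F$ is empty or contractible. Finally, if $\delta(Q)=w$, then $F=\ol{F_Q}$ is a closed ball.
\end{proof}

\end{document}
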